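# Instance-optimal certificates for the total cost of a user equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** From a traffic assignment with convergence gap $G$, Li, Chen and Jin certify the equilibrium total cost in an interval of width of order $\sqrt G$. We construct a certificate from a few further assignments, each solved only to the same gap $G$. Its width is at most $C_\beta(\omega(G)+G)$, where $\omega(G)$ is the true worst-case error among flows of gap at most $G$ on the given network. The constant depends only on the largest power $\beta$ of the link costs, and no nondegeneracy is assumed. We also characterize the instances on which $\omega(G)=O(G)$. It follows that on every network with BPR costs, at all but finitely many demand levels, the certified width is $O(G)$. The main theorem also covers logit, elastic-demand and multiclass models.

## 1. Setting and previous results

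Let $X\subset\mathbb R_+^n$ be nonempty, compact and convex. In the *standard model*, $X$ consists of the link flows $\Lambda f$, where $\Lambda$ is the link–route incidence matrix and the route flow $f\ge0$ meets fixed positive origin–destination (OD) demands $d$. Then $\lambda X$ is the feasible set for demands $\lambda d$.

The link costs $t_a:[0,\infty)\to\mathbb R$ are $C^1$, convex and nondecreasing, as in [1]. They have *degree at most $\beta$*, where $\beta\ge1$, if
$$t_a'(\kappa x)\le\kappa^{\beta-1}t_a'(x)\qquad(\kappa\ge1,\ x\ge0).$$
This covers constant costs and Bureau of Public Roads (BPR) costs $t_a^0+k_ax^{\beta_a}$ with $k_a\ge0$ and $1\le\beta_a\le\beta$.

Put
$$S(c)=\min_{x\in X}c\cdot x,\qquad J(x)=S(t(x)),\qquad g(x)=t(x)\cdot x-J(x).$$
Thus $J(x)$ is the usual shortest-path estimate of total cost and $g(x)$ is the gap. Equilibria are the points of $X$ with $g=0$. They exist, because they minimize the Beckmann potential. They share one cost vector, by (4) below, and hence one total cost $J^*$. Define
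$$\omega(G)=\max\{|J(x)-J^*|:\ x\in X,\ g(x)\le G\}.$$
This is the smallest error bound valid for all flows of gap at most $G$ on the given instance.

**Previous results.** Wu and Möhring [2] showed that the total-cost error at gap $G$ is $O(\sqrt G)$, and that this order is tight in the worst case. The best computable bound we know is that of Li, Chen and Jin [1, Theorem 1]. For $\hat x\in X$ with gap $G$,
$$J(\hat x)-\psi\sqrt G\le J^*\le J(\hat x)+\psi\sqrt G+G,$$
where $\psi$ is computable and $\psi^2\ge\psi_0^2:=\sum_at_a'(\hat x_a)\hat x_a^2$.

A slight refinement, of width at least $2\psi\sqrt G$, is optimal among rules using only $\psi$ and $G$ [1, Corollary 3]. Accuracy $\varepsilon$ then needs a gap of order $\varepsilon^2$ on every congested BPR network, even where the true error is much smaller. The backward-cost, supergradient and Newton variants analysed in [1] keep a square-root dependence on the gap of the original or an auxiliary problem. Section 7.3 of [1] asks whether verifiable information can give tighter certificates, and whether comparable bounds exist for stochastic, elastic-demand and multiclass models.

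Linear error bounds with noncomputed, instance-dependent constants are known for nondegenerate monotone linear complementarity problems [3]. Smoothness of equilibrium costs in the demand is studied in [4, 5]. These results do not give computable intervals for $J^*$.

## 2. New results

Fix $G>0$ and $\hat x\in X$ with $g(\hat x)\le G$. Write $\hat c=t(\hat x)$ and $B=\operatorname{diag}t'(\hat x)$. Define auxiliary link costs
$$\tilde t_a(x)=\max\{\hat c_a+B_a(x-\hat x_a),\ t_a(x/2)\}.$$
They are continuous, convex and nondecreasing, with $t_a(0)\le\tilde t_a\le t_a$. For affine costs, $\tilde t=t$.

For $0<h<1$, solve the two ordinary assignment problems with costs $\tilde t$ and demand scaled by $1\pm h$, each to gap $G$. That is, take **any** $z^\pm\in(1\pm h)X$ such that $e^\pm=\tilde t(z^\pm)$ satisfies
$$e^\pm\cdot z^\pm-(1\pm h)S(e^\pm)\le G.\tag{1}$$
Define
$$F(y,c)=c\cdot y-S(c)+\sum_a\sup_{x\ge0}\,(c_a-t_a(x))(x-y_a),\tag{2}$$
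and pair the flow of each run with the costs of the other:
$$U_h=\frac{F(z^+,e^-)}h,\qquad L_h=-\frac{F(z^-,e^+)}h,\qquad W_h=U_h-L_h+\frac Gh .$$

The values $S(e^\pm)$ are already known from (1). Each supremum needed in (2) is a one-dimensional maximum over $[\frac12\min_\pm z_a^\pm,\ \max_\pm z_a^\pm]$. Indeed, the product vanishes at $x=y_a$, and it is nonpositive outside this interval because $t_a(z_a^\pm/2)\le e_a^\pm\le t_a(z_a^\pm)$.

**Procedure.** Try $h=\frac12,\frac14,\dots$, and let $W$ be the smallest $W_h$ found so far. Stop after step $h$ if $W\le2G/h$. Return $W$ and the corresponding interval $[L,U]$.

**Theorem 1 (instance-optimal certificate).**

(a) For every $h\in(0,1)$, we have $J^*\in[L_h,U_h]$ and $\omega(G)\le W_h$.

Suppose now that the costs have degree at most $\beta$. There are constants $K_\beta$ and $C_\beta$, depending only on $\beta$, for which the following hold.

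(b) If $h\le h_*:=\dfrac{G}{8\beta^2(2\omega(G)+G)}$, then $U_h-L_h\le K_\beta G/h$.

(c) The procedure stops after at most $\log_2(W/G)$ steps, and
$$\boxed{\ \max\{U-L,\ \omega(G)\}\le W\le C_\beta\,(\omega(G)+G).\ }$$

So the procedure computes the best possible gap-based error bound for the given network, up to a constant factor and an additive $G$. The additive term is the amount by which the two usual estimates $t(x)\cdot x$ and $J(x)$ may disagree. The constants do not depend on the size of the network, its demands or capacities, or $G$. Intersecting with the interval of [1] ensures that the result is never wider than theirs.

Call an instance *regular* if there are $H\in(0,1]$, $q\in X$ and $v\in\mathbb R^n$ such that, with $D=\operatorname{diag}t'(q)$,
$$q\pm v\in(1\pm H)X,\qquad (t(q)\pm Dv)\cdot q=S(t(q)\pm Dv).\tag{3}$$

**Theorem 2 (linear rate).** Let the costs have degree at most $\beta$.

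(a) $\omega(G)=O(G)$ as $G\to0$ if and only if the instance is regular. Under (3), $\omega(G)\le\beta^2G/H$ for all $G$.

(b) A standard instance is regular if some equilibrium route flow is positive on every shortest route.

(c) For every network with BPR costs and every demand vector $d$, the instance with demand $\lambda d$ is regular for all but finitely many $\lambda>0$.

**Corollary.** On every BPR network, at all but finitely many demand levels, the procedure returns an interval of width $O(G)$. It uses a number of runs bounded independently of $G$.

Certified accuracy $\varepsilon$ then needs gaps of order $\varepsilon$, rather than $\varepsilon^2$. Exceptional levels in Theorem 2(c) do occur. On parallel links with costs $x$ and $1$ and unit demand, the flow $(1-z,z)$ has gap $z^2$ and error $z$ [1, Example 1].

**Ideas used.** The function $F+S$ is the Fitzpatrick function [6] of $t$. Bounding an output through an auxiliary problem is an idea from computational mechanics [7, 8]. The size measure in Section 5 is a shifted N-function in the sense of [9]. The main new step is the fixed-point argument of Section 4, which turns a bound on the true error into data for a certificate.

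## 3. Validity

For $y\in\lambda X$, with the scale $\lambda\ge0$ regarded as attached to $y$, write
$$[y,c]=c\cdot y-\lambda S(c)\ge0 .$$
This is linear in $(y,\lambda)$ and convex in $c$. For flows of equal scale, $[y,c]-[y',c]=c\cdot(y-y')$. Also $g(x)=[x,t(x)]$.

Put $E(x,x')=(t(x)-t(x'))\cdot(x-x')$, a sum of nonnegative terms. Then
$$E(x,x')\le g(x)+g(x')\qquad(x,x'\in X).\tag{4}$$

Let
$$\Psi(x;y,c)=c\cdot x-S(c)+t(x)\cdot(y-x),$$
so that $F(y,c)=\sup_{x\ge0}\Psi(x;y,c)$. For $x\in X$ and $y\in(1+s)X$ with $s\ge-1$,
$$\Psi(x;y,c)=[x,c]+[y,t(x)]+sJ(x)-g(x)\ \ge\ sJ(x)-g(x).\tag{5}$$

**Proof of Theorem 1(a).** Apply (5) with $s=\pm h$. For every $x\in X$,
$$L_h-g(x)/h\le J(x)\le U_h+g(x)/h .$$
Taking $x$ to be an equilibrium gives $J^*\in[L_h,U_h]$. Hence $|J(x)-J^*|\le U_h-L_h+g(x)/h$ for all $x\in X$. ∎

We will also use the following identity, obtained by expansion. For $x,x'\ge0$,
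$$\Psi(x;y,c)-\Psi(x';y,c)=(c-t(x'))\cdot(x-x')+(t(x)-t(x'))\cdot(y-x')-E(x,x').\tag{6}$$

## 4. A fixed-point lemma

From now on the costs have degree at most $\beta$.

**Lemma 3.** Fix a link and drop its index. For $x,x'\ge0$, let $m=\max(x,x')$ and $r=t(x)-t(x')-t'(x')(x-x')$. Then

1. $\beta^{-1}t'(m)|x-x'|\le|t(x)-t(x')|\le t'(m)|x-x'|$;
2. $m\,|t'(x)-t'(x')|\le\beta\,t'(m)|x-x'|$;
3. $r\ge0$ and $mr\le\beta^2(t(x)-t(x'))(x-x')$.

*Proof.* Assume $x\ne x'$. By convexity, the secant slope is at most $t'(m)$ and at least the secant slope over $[0,m]$. The latter is $\int_0^1t'(sm)\,ds\ge t'(m)/\beta$. This proves 1.

With $s=\min(x,x')/m$,
$$t'(m)-t'(sm)\le(1-s^\beta)t'(m)\le\beta(1-s)t'(m),$$
which proves 2.

Convexity gives $0\le r\le(t'(x)-t'(x'))(x-x')$. Applying 2 and then 1 proves 3. ∎

We use the Hartman–Stampacchia theorem [10]: if $Z\subset\mathbb R^N$ is nonempty, compact and convex and $T:Z\to\mathbb R^N$ is continuous, then some $z\in Z$ satisfies $T(z)\cdot(z'-z)\ge0$ for all $z'\in Z$.

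**Lemma 4.** Let $H=G/(4\omega(G)+2G)$. There exist $x^+,x^-,q\in X$ and $v$ with $q\pm v\in(1\pm H)X$ for which the following holds. With
$$D=\operatorname{diag}t'(q),\qquad \ell^\pm=t(q)+D(x^\pm-q),\qquad c^\pm=\ell^\pm+\beta^2\big(t(x^\pm)-t(q)\big)\mp Dv,\tag{7}$$
each of $g(x^\pm)$, $E(x^\pm,q)$ and $[q,c^\pm]$ is at most $G/2$.

*Proof.* Choose a continuous $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,G/2]$ and to $0$ on $[G,\infty)$. For $(x^+,x^-,w^+,w^-)\in X^4$, put
$$\gamma=g(x^+)+g(x^-),\qquad \tau=H\chi(\gamma)\in[0,\tfrac12],$$
and define $q,v$ by $q\pm v=(1\pm\tau)w^\pm$. Then $q\in X$ by convexity. Define $\ell^\pm$ and $c^\pm$ by (7).

Apply the Hartman–Stampacchia theorem to the continuous map $(c^+,c^-,\ell^+,\ell^-)$ on $X^4$. At the resulting point, $x^\pm$ minimizes the linear form $c^\pm$ over $X$, and $w^\pm$ minimizes $\ell^\pm$. With $E^\pm=E(x^\pm,q)$, these two facts give
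$$[q,c^\pm]=c^\pm\cdot(q-x^\pm)=[q,\ell^\pm]-[x^\pm,\ell^\pm]-\beta^2E^\pm\pm v\cdot D(x^\pm-q),$$
$$\pm\tau S(\ell^\pm)=[q,\ell^\pm]\pm v\cdot\ell^\pm .$$
Sum each identity over the two signs and use $\ell^+-\ell^-=D(x^+-x^-)$. This yields
$$A:=\sum_\pm\big([q,c^\pm]+[x^\pm,\ell^\pm]+\beta^2E^\pm\big)=\tau\big(S(\ell^+)-S(\ell^-)\big).\tag{8}$$
Every term of $A$ is nonnegative.

By convexity, $\ell^\pm\le t(x^\pm)$. Since $X\subset\mathbb R^n_+$, it follows that $\delta^\pm:=J(x^\pm)-S(\ell^\pm)\ge0$. By Lemma 3(3),
$$g(x^\pm)+\delta^\pm=[x^\pm,\ell^\pm]+(t(x^\pm)-\ell^\pm)\cdot x^\pm\le[x^\pm,\ell^\pm]+\beta^2E^\pm .$$
Hence $\gamma\le A$ and $\delta^-\le A$, and (8) gives
$$(1-\tau)A\le\tau\big(J(x^+)-J(x^-)\big).\tag{9}$$

If $\gamma\ge G$, then $\tau=0$, so $\gamma\le A=0$, a contradiction. Therefore both $x^\pm$ have gap below $G$, and (9) gives
$$\gamma\le A\le\frac{2H\omega(G)}{1-H}=\frac{2\omega(G)\,G}{4\omega(G)+G}\le\frac G2 .$$
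Thus $\tau=H$, and all the stated bounds follow. ∎

The objects in Lemma 4 are never computed. We show next that any two runs satisfying (1) are close enough to the line through $q\pm v$.

## 5. Efficiency

In this section, $O(\cdot)$ hides constants depending only on $\beta$. Inequalities between vectors and absolute values of vectors are componentwise.

### 5.1 Small vectors

Slopes may vanish, so we measure perturbations with
$$\phi_a(s)=s\,t_a'(\hat x_a+s)\quad(s\ge0),\qquad \Phi(\xi)=\sum_a|\xi_a|\,\phi_a(|\xi_a|).$$
Call $\xi$ *small* if $\Phi(\xi)=O(G)$. Call $\eta$ *cost-small* if $|\eta|\le\phi(|\xi|)$ for some small $\xi$.

**Lemma 5.**

1. Both classes are closed under sums of two vectors, multiplication by $O(1)$ scalars, and decreasing the absolute values of components.
2. Let $\xi'$ be small and $\eta'$ cost-small. If $|\eta|\le\phi(|\xi|)$ and $0<\epsilon\le1$, then
$$|\eta\cdot\xi'|+|\eta'\cdot\xi|\le2\epsilon\,\Phi(\xi)+O(\epsilon^{-\beta}G).$$
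In particular, $\eta'\cdot\xi'=O(G)$.
3. For $x,x'\ge0$,
$$|t(x)-\hat c|\le\phi(|x-\hat x|),\qquad \Phi(x-x')\le3^{\beta-1}\beta\,E(x,x')+\Phi(x'-\hat x).$$
4. Let $q\ge0$ with $q-\hat x$ small, and let $D=\operatorname{diag}t'(q)$. Then $D\xi$ is cost-small for small $\xi$, and $(D-B)v$ is cost-small when $|v|\le q$.

*Proof.* We argue link by link. Since $t'$ is nondecreasing and the degree is at most $\beta$,
$$\phi(s)+\phi(s')\le\phi(s+s'),\qquad \kappa\phi(s)\le\phi(\kappa s)\le\kappa^\beta\phi(s)\quad(\kappa\ge1).$$
In particular, $\Phi(\xi+\xi')\le2^{\beta+1}(\Phi(\xi)+\Phi(\xi'))$. These inequalities give 1.

Considering the cases $s'\le\epsilon s$ and $s<s'/\epsilon$ separately gives
$$\max\{s\phi(s'),\,s'\phi(s)\}\le\epsilon\,s\phi(s)+\epsilon^{-\beta}s'\phi(s'),$$
which proves 2.

The first inequality in 3 follows from Lemma 3(1). For the second, put $s=|x-x'|$, $s'=|x'-\hat x|$ and $m=\max(x,x')$. If $s\le s'$, then $s\phi(s)\le s'\phi(s')$. Otherwise $\hat x+s\le x'+2s\le3m$. Then $s\phi(s)\le3^{\beta-1}t'(m)s^2$, and Lemma 3(1) applies.

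For 4, we have $|D\xi|\le\phi(|q-\hat x|+|\xi|)$. Also $|(D-B)v|\le\beta\phi(|q-\hat x|)$ by Lemma 3(2). ∎

**Lemma 6.** Fix a link and let $|b-\hat x|\le\hat x/(4\beta)$. Then $\tilde t(b)=\hat c+B(b-\hat x)$. Moreover, for all $x\ge0$,
$$\kappa_0\,\phi(|x-b|)\le|\tilde t(x)-\tilde t(b)|\le\phi(|x-b|),\qquad \kappa_0=\frac{5^{1-\beta}}{16\beta}.$$

*Proof.* First, $\tilde t$ equals the tangent on $I=[(1-\frac1{2\beta})\hat x,\ 2\hat x]$. On the part of $I$ above $\hat x$, the tangent is at least $\hat c\ge t(x/2)$. On the part below $\hat x$, Lemma 3(1) shows that it is at least
$$\hat c-B\hat x/(2\beta)\ge t(\hat x/2)\ge t(x/2).$$

Let $s=|x-b|$. Between $b$ and $x$, both functions defining $\tilde t$ have slope at most $t'(\hat x+s)$. This gives the upper bound.

For the lower bound, suppose first that $s\le4\hat x$. The segment from $b$ towards $x$ of length $s/(16\beta)$ lies in $I$. By monotonicity,
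$$|\tilde t(x)-\tilde t(b)|\ge Bs/(16\beta)\ge\kappa_0\phi(s).$$

If $s>4\hat x$, then $b\le s/2$ and $x=b+s$. So $x/2-b\ge s/4$ and $x/2\ge(\hat x+s)/3$. By Lemma 3(1),
$$\tilde t(x)-\tilde t(b)\ge t(x/2)-t(b)\ge\frac{3^{1-\beta}}{4\beta}\phi(s)\ge\kappa_0\phi(s).\qquad∎$$

### 5.2 Proof of Theorem 1(b)

Take the objects of Lemma 4 and put $\theta=h/H$. The hypothesis $h\le h_*$ says that $\theta\le1/(4\beta^2)$.

**Step 1: a line of approximate equilibria.** For $s\in[-1,1]$, put
$$y_s=q+sv\in(1+sH)X,\qquad p_s=\tfrac{1+s}2c^-+\tfrac{1-s}2c^+ .$$
For all $s,s'\in[-1,1]$,
$$[y_s,p_{s'}]\le[y_s,p_{s'}]+[y_{-s},p_{s'}]=2[q,p_{s'}]\le G.\tag{10}$$

By (4) and Lemma 5(3), the vectors $x^\pm-\hat x$ are small. By Lemma 5(3) again, the vectors $q-x^\pm$ are small, and hence so is $q-\hat x$.

Since $q\pm v\ge0$, we have $|v|\le q$. Formula (7) and Lemma 5(3, 4) now show that $c^\pm-(\hat c\mp Bv)$ is cost-small.

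Let $u$ be $v$ clipped componentwise to $[-\hat x,\hat x]$. Then $|v-u|\le|q-\hat x|$, so $v-u$ is small and $B(v-u)$ is cost-small. Therefore
$$|u|\le\hat x,\qquad y_s-(\hat x+su)\text{ is small},\qquad p_s-(\hat c+sBu)\text{ is cost-small}.\tag{11}$$

**Step 2: the runs stay near this line.** Consider $z=z^+$ and $e=e^+$. The other sign is treated identically, with $y_{-s},p_{-s},-u$ in place of $y_s,p_s,u$.

The flows $z$ and $y_\theta$ have the same scale. By (1) and (10),
$$(e-p_\theta)\cdot(z-y_\theta)+[z,p_\theta]+[y_\theta,e]=[z,e]+[y_\theta,p_\theta]\le2G.\tag{12}$$

Put $b=\hat x+\theta u$, $\xi=z-b$ and $\eta=e-\tilde t(b)$. Lemma 6 and the monotonicity of $\tilde t$ give
$$\tilde t(b)=\hat c+\theta Bu,\qquad |\eta|\le\phi(|\xi|),\qquad \eta\cdot\xi\ge\kappa_0\Phi(\xi).$$
By (11), $z-y_\theta=\xi+\xi'$ and $e-p_\theta=\eta+\eta'$, with $\xi'$ small and $\eta'$ cost-small. Lemma 5(2) with $\epsilon=\kappa_0/4$ yields
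$$(e-p_\theta)\cdot(z-y_\theta)\ge\tfrac12\kappa_0\Phi(\xi)-O(G).$$
By (12), the nonnegative quantities $\Phi(\xi)$, $[z,p_\theta]$ and $[y_\theta,e]$ are therefore all $O(G)$. In particular, for both signs,
$$z^\pm-(\hat x\pm\theta u)\text{ is small},\qquad e^\pm-(\hat c\pm\theta Bu)\text{ is cost-small}.\tag{13}$$

Since $y_\theta=(1-\theta)q+\theta y_1$ and $p_\theta=(1-\theta)p_0+\theta p_1$, we also have
$$(1-\theta)[q,e]\le[y_\theta,e],\qquad (1-\theta)\,p_0\cdot(z-y_\theta)\le[z,p_\theta]+\theta[y_\theta,p_1].\tag{14}$$
Both right-hand sides are $O(G)$. Moreover, $\hat c-p_0$ is cost-small and $z-y_\theta$ is small. Hence, for both signs,
$$[q,e^\pm]+\hat c\cdot(z^\pm-y_{\pm\theta})\le O(G).\tag{15}$$

**Step 3: the value of $\Psi$ at $\hat x$.** Using $y_\theta+y_{-\theta}=2q$,
$$\sum_\pm\Psi(\hat x;z^\pm,e^\mp)=\sum_\pm\Big([q,e^\pm]+\hat c\cdot(z^\pm-y_{\pm\theta})\Big)+(e^++e^--2\hat c)\cdot(\hat x-q).$$
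By (13), the vector $e^++e^--2\hat c$ is cost-small. Together with (15), this bounds the right-hand side above by $O(G)$.

**Step 4: the supremum.** Let $x\ge0$ be arbitrary. Put $\zeta=x-\hat x$, $\Delta=t(x)-\hat c$ and $E=\Delta\cdot\zeta$. By (6) and (13),
$$\Psi(x;z^\pm,e^\mp)-\Psi(\hat x;z^\pm,e^\mp)=\pm\theta\,u\cdot(\Delta-B\zeta)+\eta''\cdot\zeta+\Delta\cdot\xi''-E,$$
where $\xi''$ is small, $\eta''$ is cost-small, and neither depends on $x$.

By Lemma 3(3) and $|u|\le\hat x$, the first term is at most $\theta\beta^2E\le E/4$.

Lemma 5(3) gives $|\Delta|\le\phi(|\zeta|)$ and $\Phi(\zeta)\le3^{\beta-1}\beta E$. So Lemma 5(2), with $\epsilon=3^{1-\beta}/(4\beta)$, bounds the next two terms by $E/2+O(G)$.

The whole difference is thus at most $O(G)$, uniformly in $x$. With Step 3,
$$h(U_h-L_h)=F(z^+,e^-)+F(z^-,e^+)\le O(G).\qquad∎$$

### 5.3 Proof of Theorem 1(c)

The procedure stops because $W\le W_{1/2}<\infty$. Suppose it stops at $h=2^{-j}$. Part (a) and the definition of $W_h$ give $\max\{U-L,\omega(G)\}\le W$.

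We have $W_{2^{-j}}\ge2^jG$. If $j\ge2$, all earlier values exceed $2^jG$, since the procedure did not stop at step $j-1$. Hence $j\le\log_2(W/G)$.

Choose $k$ with $h_*/2<2^{-k}\le h_*$. If $j\ge k$, part (b) gives $W\le(K_\beta+1)2^kG$. If $j<k$, the stopping rule gives $W\le2^{j+1}G\le2^kG$. In both cases,
$$W\le\frac{2(K_\beta+1)G}{h_*}\le32\beta^2(K_\beta+1)(\omega(G)+G).\qquad∎$$

## 6. Proof of Theorem 2

**(a), sufficiency.** Assume (3). By convexity, $[q,t(q)+sDv]=0$ for $|s|\le1$. In particular, $q$ is an equilibrium. Also $|v|\le q$.

Put $\theta=\beta^{-2}$. For $x\in X$, let $r=t(x)-t(q)-D(x-q)$. By (6) with $x'=q$ and Lemma 3(3),
$$\Psi(x;\,q\pm\theta v,\ t(q)\mp\theta Dv)=\pm\theta\,t(q)\cdot v\pm\theta\,v\cdot r-E(x,q)\le\pm\theta\,t(q)\cdot v .$$
Now (5) with $s=\pm\theta H$ gives
$$\big|J(x)-t(q)\cdot v/H\big|\le\beta^2g(x)/H .$$
Taking $x=q$ shows that $t(q)\cdot v/H=J^*$. Hence $\omega(G)\le\beta^2G/H$.

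**(a), necessity.** Suppose $\omega(G)\le KG$ for small $G$. The number $H$ in Lemma 4 then lies in $[1/(4K+2),\,1/2]$. Let $G\to0$ along a sequence on which $H,x^\pm,q,v$ converge.

In the limit, $q\pm v\in(1\pm H)X$, $E(x^\pm,q)=0$ and $[q,c^\pm]=0$. By Lemma 3(1), the equality $E(x^\pm,q)=0$ forces $t(x^\pm)=t(q)$ and $D(x^\pm-q)=0$. So $c^\pm=t(q)\mp Dv$, and (3) holds.

**A criterion for (b) and (c).** Let $f$ be an equilibrium route flow, $q=\Lambda f$ and $D=\operatorname{diag}t'(q)$. Suppose a real route vector $\dot f$ has these properties:

- (i) its OD sums equal the demands;
- (ii) it vanishes wherever $f$ does;
- (iii) the link vector $D\Lambda\dot f$ gives equal cost to all $t(q)$-shortest routes of each OD pair.

For small $H>0$, we have $f\pm H\dot f\ge0$. Also, every $t(q)$-shortest route remains shortest under $t(q)\pm HD\Lambda\dot f$, because there are finitely many routes. So (3) holds with $v=H\Lambda\dot f$.

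**(b).** Minimize $(\Lambda\dot f)\cdot D\Lambda\dot f$ over real vectors $\dot f$ that satisfy (i) and are supported on shortest routes. A nonnegative quadratic attains its minimum on an affine space. Stationarity is exactly (iii), and (ii) holds by hypothesis.

**(c).** We use three standard facts. The real exponential field is o-minimal [11]. In it, a definable family of nonempty sets has a definable selection, and a definable function of one variable is differentiable outside a finite set [12, Chapters 6 and 7]. For rational powers, the semialgebraic versions of these facts suffice.

For BPR costs, the condition "$f$ is an equilibrium route flow for demand $\lambda d$" is definable. So there is a selection $f(\lambda)$ that is differentiable outside a finite set. At a point $\lambda>0$ of differentiability, put $\dot f=\lambda f'(\lambda)$.

Property (i) follows by differentiating the demand constraints. Property (ii) holds because a nonnegative function has derivative zero at an interior zero.

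For (iii), fix an OD pair and a route $k_0$ that it uses at $\lambda$. This route is used, hence shortest, at all nearby demand levels. For any other route $k$ that is shortest at $\lambda$, the cost of $k$ minus the cost of $k_0$ is nonnegative near $\lambda$ and zero at $\lambda$. Its derivative therefore vanishes, and by the chain rule this is (iii). ∎

The Corollary follows from Theorems 1(c) and 2(a, c).

## 7. An explicit constant for affine costs

**Proposition 7.** If the costs are affine and (3) holds, then for $0<h<H$,
$$U_h-L_h\le\frac{2G}{h(1-h/H)} .$$

*Proof.* Put $\theta=h/H$, $y_s=q+sv$ and $p_s=t(y_s)$. As in (10), all brackets $[y_s,p_{s'}]$ vanish. Let $\xi^\pm=z^\pm-y_{\pm\theta}$ and $\|\xi\|^2=\xi\cdot B\xi$. Since $\tilde t=t$, the identity in (12) and the inequalities (14) give
$$\|\xi^\pm\|^2+[q,e^\pm]+p_0\cdot\xi^\pm\le G/(1-\theta).$$
By (6),
$$\Psi(x;z^\pm,e^\mp)-\Psi(q;z^\pm,e^\mp)=(\xi^++\xi^-)\cdot B(x-q)-\|x-q\|^2\le\tfrac14\|\xi^++\xi^-\|^2 .$$
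Finally, $\sum_\pm\Psi(q;z^\pm,e^\mp)=\sum_\pm([q,e^\pm]+p_0\cdot\xi^\pm)$ and $\frac12\|\xi^++\xi^-\|^2\le\|\xi^+\|^2+\|\xi^-\|^2$. Adding gives $h(U_h-L_h)\le2G/(1-\theta)$. ∎

**Example.** Take parallel links with costs $x$ and $2$, unit demand, and $\hat x=(1-\epsilon,\epsilon)$. Then $G=\epsilon+\epsilon^2$. Condition (3) holds with $H=1$ and $q=v=(1,0)$, so the first step of the procedure has width at most $8G$.

By [1, Corollary 4], every interval from [1, Theorem 2] at this flow, for any backward cost, has width at least
$$2\psi_0\big(t(q)\cdot\hat x-J^*\big)^{1/2}=2(1-\epsilon)\sqrt\epsilon .$$
At $G=10^{-10}$, this is about $2\times10^{-5}$, against our $8\times10^{-10}$.

## 8. Other equilibrium models

Theorems 1 and 2(a) use only that $X\subset\mathbb R_+^n$ is compact and convex. This lets us treat further models by adding one link.

Let $P$ be a compact convex set of nonnegative route flows, and let $\rho:P\to\mathbb R$ be continuous and convex. Call $f^*$ an equilibrium if it minimizes $t(\Lambda f^*)\cdot\Lambda f+\rho(f)$ over $P$, and let $J^*$ be the minimum value. After adding a known constant, assume $0\le\rho\le\bar\rho$. Put
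$$X=\{(\Lambda f,\zeta):\ f\in P,\ \rho(f)\le\zeta\le\bar\rho\},$$
and give the new coordinate the constant cost $1$.

This set is compact and convex, and $S(c,1)=\min_P\,(c\cdot\Lambda f+\rho(f))$. Its equilibria are exactly the points $(\Lambda f^*,\rho(f^*))$, and their total cost is $J^*$. Theorem 1 therefore holds, with the same constants, in the following cases.

- **Logit stochastic equilibrium.** Take $\rho(f)=\vartheta^{-1}\sum_w\sum_{k\in\mathcal K_w}f_k\log(f_k/d_w)$, where $\vartheta>0$ and $\mathcal K_w$ is the route set of OD pair $w$. Then $J^*$ is the demand-weighted logsum cost.
- **Elastic demand.** Let the OD totals $d_w(f)$ range over $[0,\bar d_w]$, and let $\pi_w$ be continuous nonincreasing inverse demand functions. Take $\rho(f)=-\sum_w\int_0^{d_w(f)}\pi_w$. Then $-J^*$ is the consumer surplus.
- **Several user classes.** Let the classes share congestion delays but have their own routes and fixed charges, in time units. Take $\rho$ to be the total fixed charge. Then $J^*$ is the total generalized cost.

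This answers the extension question of [1, Section 7.3] for these models. In each case, subtracting the intervals for two networks gives a certified interval for the benefit of a scheme.

## 9. Limitations

The constant $C_\beta$ from our proof is large and has not been optimized. It enters only the analysis: neither the interval nor the stopping rule uses it. The constant in the Corollary depends on the instance through $H$, and may be large near an exceptional demand level.

Optimality refers to the worst flow of gap at most $G$ on the given instance. A particular flow may have a smaller error.

We report no experiments. The results reduce the convergence required of each run. Whether they reduce computing time depends on the solver.
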